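\documentclass[11pt,a4paper]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=4cm,right=3cm,bottom=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\nv}[1]{\|#1\|_{\V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{deff}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title{Backward stable linearizations of rational matrices expressed in an arbitrary basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

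\begin{abstract}
We determine which representations of polynomial and rational matrices admit backward stable linearizations, and we construct such linearizations whenever they exist. Consider the rational functions with a given denominator and numerators of degree at most $n$, with an arbitrary norm, such as a norm of the coefficients in any basis. We prove that the least factor by which linearization can amplify backward errors lies between $M/4$ and $640n^3M$, where $M$ is the constant in a scalar inequality of Markov type. The lower bound applies to all pencils. The upper bound is achieved by an explicit pencil that interpolates the matrix at the zeros of an extremal scalar function. It holds for finite perturbations, for the complete eigenstructure, and for regular or singular matrices of any size. The pencil can be compressed, with the same bound, to one that is strictly equivalent to a strongly minimal linearization. In particular, the amplification in the uniform norm on any connected target set is polynomial in $n$, whereas it can be exponential for linearizations that separate the polynomial and strictly proper parts. For uniform norms we also obtain backward stable linearizations that preserve symmetric and Hermitian structures.
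\end{abstract}

\begin{keyword}
rational matrix \sep rational eigenvalue problem \sep strong linearization \sep backward stability \sep Markov inequality \sep symmetric linearization \sep Hermitian linearization

\medskip\textit{AMS subject classifications}: 65F15, 65F35, 15A22, 15A54, 41A17, 93B20
\end{keyword}

\maketitle

\section{Introduction}

A rational eigenvalue problem is usually solved by replacing the rational matrix $G(\la)$ by a pencil \cite{SuBai}, and many pencils are now available for this purpose. Amparan et al.\ developed a general theory of strong linearizations in \cite{ADMZ}. Dopico, Marcaida and Quintana showed in \cite{DMQ} how to join a realization of the strictly proper part of $G(\la)$ to linearizations of its polynomial part written in an orthogonal basis. Their motivation was partly numerical, since such bases are expected to behave better than the monomials when the degree is large. They also observed that splitting $G(\la)$ into those two parts may be a poor choice, and proposed the study of linearizations based on other representations. Rational Newton and barycentric forms, for instance, are standard in the approximation of nonlinear eigenvalue problems \cite{NLEIGS,AAA}.

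The QZ and staircase algorithms return the exact eigenstructure of a pencil close to the given one. A linearization is backward stable if this is in turn the exact eigenstructure of a single rational matrix close to $G(\la)$. This property has been studied for particular pencils and particular bases. For polynomial matrices in the monomial basis it was established by Van Dooren and Dewilde \cite{VDD}, and extended to block Kronecker pencils in \cite{DLPV}. Nakatsukasa and Noferini \cite{NN} proved it for scalar polynomials in Jacobi bases. Lawrence, Van Barel and Van Dooren \cite{LVV} gave a common framework, with bounds for the usual pencils in several classical bases. More recently, Shao and Nakatsukasa \cite{SN} have analyzed scalar barycentric forms under conditions on the support points, and P\'erez \cite{Perez} has studied coefficientwise errors of individual eigenpairs by using several companion pencils. For rational matrices, the closest work is that of Dopico, Quintana and Van Dooren \cite{DQV23}. It is a first order analysis of block Kronecker linearizations of $D(\la)+C(\la I-A)^{-1}B$, with $D(\la)$ in the monomial basis. There the poles are allowed to move, and the variable is scaled to control powers of $\|A\|$.

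These results leave open the general question: given a representation, is there \emph{any} backward stable linearization, and how is it found? In this paper we answer it for every basis of a space of rational functions with prescribed denominator, and in fact for every norm on such a space. Let $\V$ be the space, let $n$ bound the degrees of the numerators, and let $\kappa(\V)$ be the least amplification of relative backward errors that linearization can guarantee for matrices with entries in $\V$. Let $M$ be the largest factor by which the norm of a scalar function in $\V$ can grow when one normalized linear factor of its numerator is replaced by another. Our main result, Theorem \ref{main}, is
\[
\tfrac14\,M\;\le\;\kappa(\V)\;\le\;640\,n^3M .
\]
Thus a family of representations admits linearizations with polynomially bounded amplification if and only if $M$ is polynomially bounded. The sensitivity of a scalar function to one of its zeros is the only obstruction. We know of no earlier result of this kind for general bases, even for scalar polynomials.

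The upper bound is obtained in three steps: (1) choose one scalar function $h\in\V$, independently of $G(\la)$; (2) expand $G(\la)/h(\la)$ in partial fractions; (3) form the associated pencil, scaling each term by the distance from its node to the nearest other node. Pencils based on interpolation are well known \cite{ACL,BR,LC}, and nodes derived from tropical roots have been used to improve their accuracy in the monomial basis \cite{BR,VBT}. Restoring the form of a perturbed pencil by strict equivalence goes back to \cite{VDD}. The new ingredients are the scaling in (3), which makes the restoration explicit and well conditioned for any nodes, and the proof that good nodes exist for every norm. We find them by maximizing a discriminant over the unit ball of $\V$. For coefficient norms, a random $h$ also works.

Section \ref{sec:prelim} contains the definitions. The pencils are constructed and analyzed in Section \ref{sec:nodal}, the nodes are chosen in Section \ref{sec:nodes}, and the lower bound and the main theorem are proved in Section \ref{sec:opt}. In Section \ref{sec:minimal} we remove the eigenvalues introduced by the common denominator. Section \ref{sec:uniform} treats uniform norms and compares our pencils with those in \cite{DMQ}. Section \ref{sec:sym} deals with symmetric and Hermitian matrices, and Section \ref{sec:con} lists some remaining problems.

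\section{Preliminaries}\label{sec:prelim}

All matrices are complex, and we often omit the variable $\la$. For constant matrices, $\|\cdot\|$ is the spectral norm. For a pencil $L(\la)=\la L_1+L_0$ we put
\[
\|L\|=\max_{|\alpha|^2+|\beta|^2=1}\|\alpha L_1+\beta L_0\| .
\]
On scalar pencils this is the Euclidean norm of the two coefficients, and orthogonality refers to the corresponding inner product.

Throughout the paper we fix an integer $n\ge2$ and a nonzero polynomial $q(\la)$, and we set
\[
\V=\{f/q: f\in\C[\la],\ \deg f\le n\},\qquad \W=\{f/q: f\in\C[\la],\ \deg f\le n-1\}.
\]
Every rational matrix has its entries in such a space $\V$, and $q=1$ gives the polynomial matrices. By the \emph{numerator} of $G\in\V^{p\times m}$ we mean $qG$. Let $\nv{\cdot}$ be any norm on $\V$. We extend it to matrices by
\[
\nv{G}=\max_{\|u\|=\|v\|=1}\nv{u^*Gv}.
\]
Two examples are worth keeping in mind. The largest modulus of the coordinates in a basis $\phi_0,\dots,\phi_n$ gives the \emph{coefficient norm} $\nv{\sum_k\phi_kF_k}=\max_k\|F_k\|$. The maximum modulus on a set $\Omega$ gives the \emph{uniform norm} $\nv{G}=\max_{x\in\Omega}\|G(x)\|$.

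\begin{deff}
The Markov constant of $\V$ is
\[
M=\max\left\{\frac{\nv{eg}}{\nv{\ell g}}:\ 0\ne g\in\W,\ \ e,\ell \text{ scalar pencils},\ \|e\|=\|\ell\|=1\right\}.
\]
\end{deff}

Clearly $M\ge1$. Applying the definition to $u^*Ev$, we obtain for every matrix pencil $E$
\begin{equation}\label{eq:markov}
\nv{Eg}\le M\,\|E\|\,\nv{\ell g}\qquad (g\in\W,\ \|\ell\|=1).
\end{equation}

\begin{rem}\rm
The constant $M$ can be read from the recurrence satisfied by a basis $\phi=[\phi_0\ \cdots\ \phi_n]^T$, such as those in \cite[Sections 3 and 9]{DMQ}. Suppose that $(\la R_1+R_0)\phi=0$, where the pencil has $n$ rows that are linearly independent over $\C$. Then the entries of $R_1\phi$ form a basis of $\W$, and $(\alpha-\beta\la)\,y^TR_1\phi$ has coordinate vector $y^T(\alpha R_1+\beta R_0)$. So $M$ is the largest ratio between the norms of two such vectors with the same $y$ and with $|\alpha|^2+|\beta|^2=1$.
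\end{rem}

We want a lower bound that does not depend on a particular definition of linearization. We therefore use a property that all the usual definitions imply.

\begin{deff}
A pencil $L$ represents $G\in\V^{p\times m}$ if $\dim\ker L(x)=\dim\ker G(x)$ for all $x\in\C$ with $q(x)\ne0$. Such a pencil has amplification at most $\kappa$ if, for all sufficiently small $\eps>0$, every pencil $L+\Delta$ with $\|\Delta\|\le\eps\|L\|$ represents some $\wt G\in\V^{p\times m}$ with
\[
\nv{\wt G-G}\le\kappa\,\eps\,\nv{G}.
\]
We denote by $\kappa(\V)$ the infimum of the numbers $\kappa$ such that every nonzero matrix with entries in $\V$ is represented by a pencil with amplification at most $\kappa$.
\end{deff}

Our upper bounds give a stronger relation between $L+\Delta$ and $\wt G$. If $qG=\sum_{k=0}^n\la^kP_k$, let
\[
\mathcal{F}_G(\la)=\begin{bmatrix}\la P_n+P_{n-1}&P_{n-2}&\cdots&P_0\\ -I_m&\la I_m&&\\ &\ddots&\ddots&\\ &&-I_m&\la I_m\end{bmatrix}
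\]
be the Frobenius pencil of the numerator, regarded as a polynomial matrix of grade $n$. It has the same finite and infinite elementary divisors and the same left minimal indices as $qG$, and its right minimal indices are those of $qG$ increased by $n-1$ (see \cite{DLPV}). Hence its Kronecker form, together with $q$, determines all the zeros, poles and minimal indices of $G$. In particular, $\mathcal F_G$ represents $G$. The next lemma recognizes pencils that are strictly equivalent to it.

\begin{lem}\label{recognize}
Let the entries of the column $\psi$ form a basis of $\W$. Let $\mathcal K$ and $N$ be pencils of sizes $(n-1)m\times nm$ and $p\times nm$, and assume that the rows of $\mathcal K$ are linearly independent over $\C$. If
\[
\mathcal K(\psi\otimes I_m)=0\quad\text{and}\quad N(\psi\otimes I_m)=cG
\]
with $c\in\C\setminus\{0\}$, then $\left[\begin{smallmatrix}\mathcal K\\ N\end{smallmatrix}\right]$ is strictly equivalent to $\mathcal F_G$.
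\end{lem}

\begin{proof}
After a constant column transformation, $\psi=q^{-1}[\la^{n-1}\ \cdots\ 1]^T$. Multiplication by $\psi\otimes I_m$ maps the $1\times nm$ pencils onto $\V^{1\times m}$, so its kernel has dimension $2nm-(n+1)m=(n-1)m$. The rows of $\mathcal K$ form a basis of this kernel, and so do the last $(n-1)m$ rows of $\mathcal F_G$. The rows of $c^{-1}N$ differ from the first $p$ rows of $\mathcal F_G$ by elements of the kernel.
\end{proof}

Finally, a \emph{linear system matrix} is a pencil
\begin{equation}\label{eq:system}
\cL(\la)=\begin{bmatrix}A(\la)&B(\la)\\ C(\la)&D(\la)\end{bmatrix}
\end{equation}
whose \emph{state pencil} $A$ is regular or empty. Its \emph{transfer function} is $G=D-CA^{-1}B$. We call $\cL$ \emph{controllable} if $[A\ \ B]$ has full row rank at every point of $\C\cup\{\infty\}$, and \emph{observable} if $\left[\begin{smallmatrix}A\\ C\end{smallmatrix}\right]$ has full column rank at every such point. The value at $\infty$ is the coefficient of $\la$. If both conditions hold, $\cL$ is a \emph{strongly minimal linearization} of $G$. Then the finite eigenvalues of $\cL$ and of $A$ are the finite zeros and poles of $G$, respectively, with the same partial multiplicities. Moreover, these two pencils determine the structure of $G$ at infinity, and $\cL$ and $G$ have the same minimal indices \cite[Section 2]{DQV22}.

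\section{Nodal linearizations and their backward errors}\label{sec:nodal}

Let $h\in\V$ be a function whose numerator has $n$ distinct zeros $x_1,\dots,x_n\in\C$, which we call the \emph{nodes}. For each node we have the orthonormal pair
\[
\ell_i(\la)=\frac{\la-x_i}{\sqrt{1+|x_i|^2}},\qquad \ell_i^\perp(\la)=\frac{\overline{x}_i\la+1}{\sqrt{1+|x_i|^2}} .
\]
Write $\ell_i=a_{ij}\ell_j^\perp+b_{ij}\ell_j$. Then $a_{ii}=0$, $b_{ii}=1$ and $|b_{ij}|\le1$. Evaluation at $x_j$ shows that $|a_{ij}|$ is the chordal distance
\[
\chi_{ij}=\frac{|x_i-x_j|}{\sqrt{1+|x_i|^2}\sqrt{1+|x_j|^2}}\le 1 .
\]
We put
\[
d_i=\min_{j\ne i}\chi_{ij},\qquad d=[d_1\ \cdots\ d_n]^T,\qquad \nu=\|d\|.
\]
The open chordal discs with centres $x_i$ and radii $d_i/2$ are disjoint, and they occupy the fractions $d_i^2/4$ of the area of the Riemann sphere. Therefore $\nu\le2$.

Let $g_i=h/\ell_i$ and $\psi_i=d_ig_i$. By evaluating numerators at the nodes, we see that $\psi_1,\dots,\psi_n$ is a basis of $\W$ and that each $f\in\V$ has a unique expansion
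\begin{equation}\label{eq:expansion}
f=c_0(f)\,h+\sum_{i=1}^nc_i(f)\,\ell_i^\perp\psi_i,\qquad c_i(f)=\frac{(qf)(x_i)}{d_i\,(1+|x_i|^2)\,(qh)'(x_i)}\quad(i\ge1).
\end{equation}
The quality of the nodes is measured by
\[
\Theta=\Theta(h)=\nv{h}\sum_{i=0}^n\ \max_{\nv{f}\le1}|c_i(f)| .
\]
This number does not change when $h$ is scaled, and $\Theta\ge1$ because $c_0(h)=1$. In the rest of this section we take $\nv{h}=1$.

For $G\in\V^{p\times m}$ let $G_i=c_i(G)$, computed entrywise. Then
\begin{equation}\label{eq:theta}
\sum_{i=0}^n\|G_i\|\le\Theta\nv{G}\qquad\text{and}\qquad \frac n\nu\le\sum_{j=1}^n\frac1{d_j}\le\Theta M .
\end{equation}
The last inequality holds because $c_j(\ell_j^\perp g_j)=1/d_j$ and $\nv{\ell_j^\perp g_j}\le M$.

\begin{deff}\label{def:nodal}
Let $\Lambda=\diag(\ell_1,\dots,\ell_n)$, and let $Q\in\C^{(n-1)\times n}$ have orthonormal rows with $Qd=0$. The nodal linearization of $G\in\V^{p\times m}$ associated to $h$ is
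\[
L_G=\begin{bmatrix}Q\Lambda\otimes I_m\\ N_G\end{bmatrix},\qquad
N_G=\frac1{2\Theta}\Big(\nu\begin{bmatrix}\ell_1^\perp G_1&\cdots&\ell_n^\perp G_n\end{bmatrix}+\nu^{-1}G_0\,(d^T\Lambda\otimes I_m)\Big).
\]
\end{deff}

Let $\psi=[\psi_1\ \cdots\ \psi_n]^T$ and $\Psi=\psi\otimes I_m$. Since $\Lambda\psi=hd$, we have
\begin{equation}\label{eq:ansatz}
(Q\Lambda\otimes I_m)\Psi=0,\qquad N_G\Psi=\frac{\nu}{2\Theta}\,G .
\end{equation}
The two coefficients of $Q\Lambda$, placed side by side, form a matrix with orthonormal rows. So $L_G$ is strictly equivalent to $\mathcal F_G$ by Lemma \ref{recognize}. If $\nv{G}\le1$, then $\|N_G\|\le1$ by \eqref{eq:theta} and $\nu\le 2$, and hence $\|L_G\|\le\sqrt2$.

The reason for the weights $d_i$ is the following lemma, which solves the equation needed to restore the upper block of a perturbed pencil. For a pencil $E$ with $n\times n$ blocks $E_{ij}$ of size $m\times m$, we write $|E|=\max_{i,j}\|E_{ij}\|$.

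\begin{lem}\label{sylvester}
There are a constant block matrix $Y=Y(E)$ and a matrix $H=H(E)\in\V^{m\times m}$, both linear in $E$, such that
\begin{equation}\label{eq:sylvester}
(\Lambda\otimes I_m)\,Y\Psi+E\Psi=d\otimes H .
\end{equation}
They satisfy $\nv{H}\le nM|E|$, and every row sum and column sum of the matrix $\big[\,d_j\|Y_{ij}\|\,\big]_{i,j}$ is at most $5n|E|$.
\end{lem}

\begin{proof}
Write $E_{ij}=E_{ij}^0\ell_j^\perp+E_{ij}^1\ell_j$. By orthonormality, both constant matrices have norm at most $|E|$. With $U_{ij}=d_jY_{ij}$, the $i$th block of the left-hand side of \eqref{eq:sylvester} is
\[
\sum_j\big(a_{ij}U_{ij}+d_jE_{ij}^0\big)\,\ell_j^\perp g_j+h\sum_j\big(b_{ij}U_{ij}+d_jE_{ij}^1\big).
\]
Therefore \eqref{eq:sylvester} holds with $H=\sum_jE_{jj}^0\,\ell_j^\perp g_j$ and
\[
U_{ij}=\frac{d_iE_{jj}^0-d_jE_{ij}^0}{a_{ij}}\quad(j\ne i),\qquad U_{ii}=-\sum_{j\ne i}b_{ij}U_{ij}-\sum_jd_jE_{ij}^1 .
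\]
The bound on $H$ follows from \eqref{eq:markov}. For $j\neq i$ we have $d_i,d_j\le|a_{ij}|$, so $\|U_{ij}\|\le2|E|$. It follows that $\|U_{ii}\|\le3n|E|$, which gives the bound on the sums.
\end{proof}

\begin{theo}\label{backward}
Let $G\in\V^{p\times m}$ with $\nv{G}\le1$, and let $\Delta$ be a pencil with $20\,n\Theta M\|\Delta\|\le1$. Then $L_G+\Delta$ is strictly equivalent to $L_{\wt G}$ for some $\wt G\in\V^{p\times m}$ with
\[
\nv{\wt G-G}\le9\,n\,\Theta M\,\|\Delta\| .
\]
\end{theo}

\begin{proof}
Let $\eta=\|\Delta\|$, and let $\Delta_K$ and $\Delta_N$ be the upper and lower blocks of $\Delta$. Put $\wh\Delta=(Q^*\otimes I_m)\Delta_K$. Then $|\wh\Delta|\le\eta$ and $(d^T\otimes I_m)\wh\Delta=0$, and the upper block of $L_G+\Delta$ is
\[
\mathcal K=(Q\otimes I_m)(\Lambda\otimes I_m+\wh\Delta).
\]
Its rows are linearly independent over $\C$, since its coefficient matrix is within $\sqrt2\,\eta<1$ of a matrix with orthonormal rows.

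By Lemma \ref{sylvester} and \eqref{eq:theta}, $\sum_i\|Y(E)_{ij}\|\le5n\Theta M|E|$ for all $j$ and $E$. Hence the linear map $E\mapsto\wh\Delta\,Y(E)$ has norm at most $5n\Theta M\eta\le1/4$ with respect to $|\cdot|$. So there is a pencil $E$ such that
\begin{equation}\label{eq:fixed}
E=\wh\Delta\,(I+Y(E)),\qquad |E|\le\tfrac43\eta,\qquad 5n\Theta M|E|\le\tfrac13 .
\end{equation}
Let $Y=Y(E)$ and $H=H(E)$. The block column sums of $Y$ are at most $1/3$, so $I+Y$ is nonsingular. By \eqref{eq:sylvester} and \eqref{eq:fixed},
\[
(\Lambda\otimes I_m+\wh\Delta)(I+Y)\Psi=d\otimes(hI_m+H),
\]
and thus $\mathcal K(I+Y)\Psi=0$. Define
\[
\wt G=\frac{2\Theta}{\nu}\,(N_G+\Delta_N)(I+Y)\Psi\in\V^{p\times m}.
\]
Lemma \ref{recognize}, applied to $(L_G+\Delta)(I+Y)$, shows that $L_G+\Delta$ is strictly equivalent to $\mathcal F_{\wt G}$, and hence to $L_{\wt G}$.

It remains to bound
\[
\wt G-G=\frac{2\Theta}{\nu}N_GY\Psi+\frac{2\Theta}{\nu}\Delta_N(I+Y)\Psi .
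\]
Since $(d^T\otimes I_m)E=0$, equation \eqref{eq:sylvester} gives $(d^T\Lambda\otimes I_m)Y\Psi=\nu^2H$. The first term is therefore
\[
\sum_{i,j=1}^nG_i\,(d_jY_{ij})\,\ell_i^\perp g_j+G_0H .
\]
By \eqref{eq:markov}, Lemma \ref{sylvester} and \eqref{eq:theta}, its norm is at most $5n\Theta M|E|\le\frac{20}3n\Theta M\eta$. By \eqref{eq:markov}, \eqref{eq:theta} and \eqref{eq:fixed}, the norm of the second term is at most
\[
\frac{2\Theta M\eta}{\nu}\Big(\sum_jd_j+5n^2|E|\Big)\le2\Theta M\eta\Big(\sqrt n+\frac13\Big).
\]
Finally, $\frac{20}3n+2\sqrt n+\frac23\le9n$ for $n\ge2$.
\end{proof}

\section{Choosing the nodes}\label{sec:nodes}

In this section we show that $\Theta$ can be made polynomially small in $n$, whatever the norm. Only numerators are involved, so we transfer the norm to them and assume that $q=1$. For $f=\sum_{k=0}^nf_k\la^k$ let
\[
\cD(f)=f_0\,f_n\operatorname{Disc}(f),
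\]
where $\operatorname{Disc}$ is the discriminant of polynomials of degree $n$. This is a homogeneous polynomial of degree $2n$ in the coefficients. It is nonzero exactly when $f$ has $n$ distinct zeros in $\C\setminus\{0\}$.

Lemma \ref{koebe} bounds the coefficients in \eqref{eq:expansion} in terms of the distance from $h$ to the hypersurface $\cD=0$. It is in the spirit of the relation between conditioning and distance to ill-posedness \cite{Demmel}, and of Smale's use of univalent functions in rootfinding \cite{Smale}. We use Koebe's theorem \cite[Chapter 2]{Duren}: if $u$ is holomorphic and injective on $|t|<r$ and omits the value $w$, then $r|u'(0)|\le4|u(0)-w|$.

\begin{lem}\label{koebe}
Let $h,f\in\V$ and suppose that $\cD(h+tf)\ne0$ for $|t|<r$. Then the coefficients in \eqref{eq:expansion} satisfy $|c_i(f)|\le4/r$ for $i\ge1$, and $|c_0(f)|\le(4n+1)/r$.
\end{lem}

\begin{proof}
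The zeros of $h+tf$ are given by holomorphic functions $u_1(t),\dots,u_n(t)$ on $|t|<r$, with $u_i(0)=x_i$. For each $t$ their values are distinct and nonzero. Differentiation gives $u_i'(0)=-f(x_i)/h'(x_i)$, so
\[
d_i\,|c_i(f)|=\frac{|u_i'(0)|}{1+|x_i|^2}.
\]
Suppose that $u_i$ is not constant. If a point is a zero of $h+tf$ for two values of $t$, then it is a common zero of $h$ and $f$. It is then the value of a constant function $u_k$, so $u_i$ never takes it. Consequently $u_i$ is injective and omits every $x_j$ with $j\ne i$.

Koebe's theorem, applied to $u_i$ and to $1/u_i$, gives for $j\ne i$
\[
r|u_i'(0)|\le4|x_i-x_j|,\qquad r|u_i'(0)|\,|x_j|\le4|x_i-x_j|\,|x_i|,\qquad r|u_i'(0)|\le4|x_i| .
\]
These inequalities also hold if $u_i$ is constant. Adding the squares of the first two, we get $r\,d_i|c_i(f)|\le4\chi_{ij}$. The choice of $j$ with $\chi_{ij}=d_i$ yields $|c_i(f)|\le4/r$.

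The third inequality gives $d_i|c_i(f)|/|x_i|\le4/r$. Also $|f(0)/h(0)|\le1/r$, because $h(0)+tf(0)\ne0$ for $|t|<r$. Evaluating \eqref{eq:expansion} at $0$, we find
\[
c_0(f)=\frac{f(0)}{h(0)}+\sum_{i=1}^n\frac{d_i\,c_i(f)}{x_i},
\]
and the bound on $c_0(f)$ follows.
\end{proof}

The next choice is modelled on Fekete points. The constraint is placed on the norm of the polynomial rather than on the location of its zeros.

\begin{theo}\label{extremal}
If $h$ maximizes $|\cD|$ on the unit sphere of $\V$, then $\Theta(h)\le50n^2$.
\end{theo}

\begin{proof}
Let $\nv{f}\le1$ and $w(t)=\cD(h+tf)/\cD(h)$. Then $w(0)=1$. By homogeneity and maximality, $|w(t)|\le(1+|t|)^{2n}\le \mathrm{e}$ for $|t|\le1/(2n)$. If $w$ has a zero $t_0$ inside this disc, we divide by the corresponding Blaschke factor, and the maximum principle gives $1\le2\mathrm{e}n|t_0|$. So Lemma \ref{koebe} applies with $r=1/(2\mathrm{e}n)$, and $\Theta(h)\le2\mathrm{e}n(8n+1)\le50n^2$.
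\end{proof}

For coefficient norms, the optimization can be avoided at the cost of a factor $\sqrt n$.

\begin{prop}\label{random}
Let $\V$ have the coefficient norm of an arbitrary basis $\phi_0,\dots,\phi_n$. Let $h=\sum_k\xi_k\phi_k$, where the $\xi_k$ are independent and uniformly distributed in the unit disc. Then $\mathbb E\,\Theta(h)\le37n^{5/2}$.
\end{prop}

\begin{proof}
Let $r_k$ be the least modulus of a zero of $t\mapsto\cD(h+t\phi_k)$, with $r_k=\infty$ if there is none. Given the other coefficients, $\cD(h)$ is almost surely a nonzero polynomial in $\xi_k$ of degree at most $2n$. Hence $\mathbb P(r_k<s)\le2ns^2$, and
\[
\mathbb E(1/r_k)\le\int_0^\infty\min(1,2n/y^2)\,dy=2\sqrt{2n}.
\]
Since $\nv{h}\le1$, Lemma \ref{koebe} gives $\Theta(h)\le\sum_{i,k}|c_i(\phi_k)|\le(8n+1)\sum_k1/r_k$. It remains to note that $2\sqrt{2n}\,(8n+1)(n+1)\le37n^{5/2}$ for $n\geq 2$.
\end{proof}

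\begin{rem}\rm
For a coefficient norm and $\nv{h}=1$, we have $\Theta=\sum_{i,k}|c_i(\phi_k)|$, so a choice of nodes can be checked directly. If $G=\sum_k\phi_kF_k$, the matrices $G_i/\Theta$ in Definition \ref{def:nodal} are linear combinations of the $F_k$ with multipliers $c_i(\phi_k)/\Theta$, whose moduli add up to $1$. No large intermediate quantities therefore appear when $L_G$ is assembled, and the rounding errors made at that stage can be included in $\Delta$. The nodes and multipliers themselves may require higher precision, but they are scalars that depend only on the basis and on $h$.
\end{rem}

\section{Optimality of nodal linearizations}\label{sec:opt}

We now show that the factor $M$ cannot be avoided by a pencil of any size, however it depends on the data.

\begin{theo}\label{lower}
There is a nonzero $f\in\V$ with the following property. Let $m\ge1$, let $L$ be any pencil that represents $G=fI_m$, and let $0<\eps\le1/M$. Then there is a pencil $\Delta$ with $\|\Delta\|\le\eps\|L\|$ such that every $\wt G\in\V^{m\times m}$ represented by $L+\Delta$ satisfies
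\[
\nv{\wt G-G}\ge\tfrac14M\eps\,\nv{G}.
\]
\end{theo}

\begin{proof}
Let $g,e,\ell$ attain the maximum that defines $M$, with $\nv{\ell g}=1$. By maximality, $\nv{wg}\ge\|w\|$ for every scalar pencil $w$. Complete $\ell$ to an orthonormal pair $\ell,\ell^\perp$, and write $e=a\ell+b\ell^\perp$. For $w=s\ell+t\ell^\perp$ we have $te=bw+(ta-bs)\ell$. So $M|t|\le\nv{wg}+\|w\|\le2\nv{wg}$, and therefore $\nv{wg}\ge\max(|s|,M|t|/2)$. By homogeneity and compactness, the inequality
\begin{equation}\label{eq:sensitive}
\nv{(s\ell+t\ell^\perp)g}\ge\tfrac9{10}\max\big(|s|,M|t|/2\big)\,\nv{\ell g}\qquad(s,t\in\C)
\end{equation}
remains true after small changes of $g$ and of the orthonormal pair. We may thus assume that \eqref{eq:sensitive} holds and that the numerator of $f=\ell g$ has $n$ distinct zeros $y_1,\dots,y_n\in\C$, none of them a zero of $q$. Let $\ell(y_1)=0$.

Let the $m$ columns of $Z$ be an orthonormal basis of $\ker L(y_1)$. Then $LZ=\ell\, T$ for a constant matrix $T$ with $\|T\|\le\|L\|$. Choose $t$ with $|t|=\eps$ so that the zero $\wt y$ of $\ell+t\ell^\perp$ is finite and differs from $y_2,\dots,y_n$ and from the zeros of $q$. This excludes only finitely many $t$. Put $\Delta=t\ell^\perp TZ^*$. Then $\|\Delta\|\le\eps\|L\|$, and
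\[
L+\Delta=L\Big(I+t\,\frac{\ell^\perp}{\ell}\,ZZ^*\Big),\qquad (L+\Delta)Z=(\ell+t\ell^\perp)\,T .
\]
The right factor in the first identity is nonsingular at $y_2,\dots,y_n$. So the kernel of $L+\Delta$ has dimension at least $m$ at each of the $n$ points $\wt y,y_2,\dots,y_n$.

If $L+\Delta$ represents $\wt G$, then $\wt G$ vanishes at these points. Hence $\wt G=(\ell+t\ell^\perp)g\,C$ for a constant matrix $C$. Let $c$ be its $(1,1)$ entry. By \eqref{eq:sensitive},
\[
\nv{\wt G-G}\ge\tfrac9{10}\max\big(|c-1|,\,M\eps|c|/2\big)\,\nv{G}.
\]
Considering separately $|c|\ge2/3$ and $|c|<2/3$, we see that the maximum is at least $M\eps/3$.
\end{proof}

We can now state the main result of the paper.

\begin{theo}\label{main}\textbf{(Optimal amplification of backward errors)}
For every denominator $q$, every $n\ge2$ and every norm on $\V$,
\[
\tfrac14M\le\kappa(\V)\le640\,n^3M .
\]
More precisely, let $h$ be as in Theorem \ref{extremal}, let $0\ne G\in\V^{p\times m}$, and let $L$ be the nodal linearization of $G/\nv{G}$ associated to $h$. If $\|\Delta\|\le\eps\|L\|$ and $\eps\le1/(1500\,n^3M)$, then $L+\Delta$ is strictly equivalent to $\mathcal F_{\wt G}$ for some $\wt G\in\V^{p\times m}$ with
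\[
\nv{\wt G-G}\le640\,n^3M\,\eps\,\nv{G}.
\]
\end{theo}

\begin{proof}
The lower bound is Theorem \ref{lower}. For the upper bound, apply Theorem \ref{backward} with $\Theta\le50n^2$ and $\|\Delta\|\le\sqrt2\,\eps$, and multiply the resulting matrix by $\nv{G}$.
\end{proof}

\begin{rem}\rm
A scaling or a M\"obius change of the variable $\la$ produces another normed space of the same type, with its own Markov constant. Theorem \ref{main} applies to each of them. If such a change is allowed before linearizing, the bounds on $\kappa(\V)$ hold with $M$ replaced by the infimum of these constants.
\end{rem}

\section{Backward stable strongly minimal linearizations}\label{sec:minimal}

When the residues of $G$ have low rank, $L_G$ has many eigenvalues at the zeros of $q$ that are not zeros of $G$. In this section we remove them without losing stability, and we show that the perturbed matrix keeps the low rank structure. We assume that $\deg q<n$. This means that $\V$ contains $1$ and $\la$, as it does whenever $G$ has a nonconstant polynomial part.

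\begin{theo}\label{minimal}
Let $\deg q<n$ and $\nv{G}\le1$. There are constant matrices $U_\perp$ and $V_\perp$ with orthonormal columns such that $L_{\min}=U_\perp^*L_GV_\perp$ has the following properties.
\begin{itemize}
\item[a)] $L_{\min}$ is strictly equivalent to a strongly minimal linearization of $G$. Let $A(\la)$ be the state pencil of this linearization.
\item[b)] If $20\,n\Theta M\|\Delta\|\le1$, then $L_{\min}+\Delta$ is strictly equivalent to a controllable linear system matrix with the same state pencil $A(\la)$, whose transfer function $\wt G\in\V^{p\times m}$ satisfies $\nv{\wt G-G}\le9n\Theta M\|\Delta\|$.
\end{itemize}
\end{theo}

\begin{proof}
We first normalize the denominator. Choose $x_0$ with $q(x_0)\ne0$, substitute $\la=x_0+1/\mu$, and multiply pencils and transfer functions by $\mu$. This preserves \eqref{eq:ansatz}, strict equivalence, Schur complements, controllability and observability. It replaces $q$ by $\mu^{n-1}q(x_0+1/\mu)$, which has degree $n-1$. Norms enter below only through Theorem \ref{backward}, which we apply in the original variable. So we may assume that $q$ is monic of degree $n-1$.

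Let $F_q$ be the companion matrix with $(\la I-F_q)[\la^{n-2}\ \cdots\ 1]^T=q\,e_1$, and put $F=F_q\otimes I_m$ and $B=e_1\otimes I_m$. Division of the numerator by $q$ gives $G=D_G(\la)+C_G(\la I-F)^{-1}B$, where $D_G$ is a pencil and $C_G$ is constant. By Lemma \ref{recognize} for the basis $\la^{n-2}/q,\dots,1/q,1$ of $\W$, the pencil $L_G$ is strictly equivalent to the controllable system matrix
\[
S_G=\begin{bmatrix}\la I-F&-B\\ C_G&D_G(\la)\end{bmatrix}.
\]
This holds for every matrix in $\V^{p\times m}$, with the same $F$ and $B$.

Let the columns of $Z$ be a basis of the largest $F$-invariant subspace of $\ker C_G$, and write $FZ=ZJ$. Then $q(J)=0$ and $S_G\left[\begin{smallmatrix}Z\\0\end{smallmatrix}\right]=\left[\begin{smallmatrix}Z\\0\end{smallmatrix}\right](\la I-J)$. The pencil induced by $S_G$ on the quotients by these subspaces is the system matrix of a minimal state-space realization, so it is a strongly minimal linearization of $G$. Strict equivalence gives matrices $U$ and $V$ of full column rank with $L_GV=U(\la I-J)$. Let $U_\perp$ and $V_\perp$ be orthonormal bases of the orthogonal complements of their ranges. Then $U_\perp^*L_GV_\perp$ is a matrix of the induced pencil, which proves $a)$.

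For $b)$, consider $\wt L=L_G+U_\perp\Delta V_\perp^*$. It satisfies $\wt LV=U(\la I-J)$, and it induces $L_{\min}+\Delta$ on the quotients. By Theorem \ref{backward}, it is strictly equivalent to $S_{\wt G}$ for some $\wt G$ within the stated distance of $G$. Hence
\[
S_{\wt G}\begin{bmatrix}V_1\\V_2\end{bmatrix}=\begin{bmatrix}U_1\\U_2\end{bmatrix}(\la I-J)
\]
for two matrices of full column rank, and the corresponding induced pencil is strictly equivalent to $L_{\min}+\Delta$.

The first block row gives $U_1=V_1$ and $V_1J=FV_1+BV_2$. By the form of $F_q$, the blocks of $V_1$ are $XJ^{n-2},\dots,XJ,X$ for some $X$, and $V_2=Xq(J)=0$. The second block row then gives $U_2=0$ and $C_{\wt G}V_1=0$. Thus $V_1$ spans an $F$-invariant subspace of $\ker C_{\wt G}$ on which $F$ acts as $J$. The induced pencil is therefore a controllable state-space system matrix with transfer function $\wt G$.

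It remains to show that the two state matrices on the quotients are similar. As a $\C[\la]$-module, the space on which $F$ acts is $\C[\la]^m/q\,\C[\la]^m$. By the Smith form, any invariant subspace is the image of $\bigoplus_i\pi_i\C[\la]$ in a suitable basis of $\C[\la]^m$, where $\pi_1\mid\cdots\mid\pi_m\mid q$. The restriction of $F$ has invariant factors $q/\pi_m,\dots,q/\pi_1$, and the map induced on the quotient has invariant factors $\pi_1,\dots,\pi_m$. So the similarity class of the latter is determined by $J$.
\end{proof}

The system matrix in $b)$ can fail to be observable only at eigenvalues of $A(\la)$. It is thus a strongly minimal linearization of $\wt G$ unless the perturbation produces an exact cancellation of a pole. Since $\|L_{\min}\|\le\|L_G\|$, the relative error bound in Theorem \ref{main} also holds for $L_{\min}$.

\section{Uniform norms on target sets}\label{sec:uniform}

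If $G$ approximates a nonlinear problem on a set $\Omega$, the natural norm is the uniform norm on $\Omega$. After an affine change of variable, $\Omega$ lies in the closed unit disc. The next result is a rational analogue of Pommerenke's Markov inequality for connected sets \cite{Pommerenke}. We prove it by the classical Bernstein--Walsh method.

\begin{prop}\label{continuum}
Let $\Omega$ be a compact connected subset of the closed unit disc with diameter at least $\delta>0$. Suppose that $\deg q\le n$ and that all zeros of $q$ are at distance at least $\delta$ from $\Omega$. Then the uniform norm on $\Omega$ has $M\le160\,n^2/\delta$.
\end{prop}

\begin{proof}
Let $t=\delta/(16n^2)\le1/32$. We first show that
\begin{equation}\label{eq:growth}
|f(z)|\le3\nv{f}\qquad\text{if } f\in\V \text{ and } \dist(z,\Omega)\le t .
\end{equation}
We may assume that $z\notin\Omega$. Let $w\in\Omega$ be nearest to $z$. By connectedness there is $w'\in\Omega$ with $|w-w'|=\delta/2$. The component of $z$ in the complement of $\Omega$ on the Riemann sphere is simply connected. Let $\varphi$ map the unit disc conformally onto it, with $\varphi(0)=z$.

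The function $u=(\varphi-w)/(\varphi-w')$ is holomorphic and injective, and it omits $0$. So $|u'(0)|\le4|u(0)|$. The growth theorem \cite[Chapter 2]{Duren} states that $|u(\zeta)-u(0)|\le|u'(0)|\,|\zeta|/(1-|\zeta|)^2$, and hence
\[
|u(\zeta)|\le|u(0)|\Big(\frac{1+|\zeta|}{1-|\zeta|}\Big)^2,\qquad\text{where}\quad |u(0)|\le\frac{t}{\delta/2-t}\le\frac1{7n^2}.
\]
If $\varphi(\zeta)$ is a zero of $q$ or is $\infty$, then $|u(\zeta)|\ge2/3$, and so $|\zeta|\ge(2n-1)/(2n+1)$. The function $f\circ\varphi$ has at most $n$ poles, counted with multiplicity, and all are at such points. Cancelling them by a Blaschke product and using the maximum principle, we get $|f(z)|\le\big(\frac{2n+1}{2n-1}\big)^n\nv{f}\le3\nv{f}$.

Now let $g\in\W$, $\|\ell\|=1$, $\nv{\ell g}=1$ and $y\in\Omega$. If $|\ell(y)|\ge t/4$, then $|g(y)|\le4/t$. Otherwise write $\ell=a(\la-y)+\ell(y)$. From $1\le\sqrt2|a|+t/4$ we get $|a|\ge0.7$, so $|\ell|\ge0.45\,t$ on the circle $|\la-y|=t$. By \eqref{eq:growth} and the maximum principle, $|g(y)|\le7/t$. Since $|e(y)|\le\sqrt2$ when $\|e\|=1$, we conclude that $M\le7\sqrt2/t\le160n^2/\delta$.
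\end{proof}

Together with Theorem \ref{main}, this gives the following result, which needs no further assumption on the shape of $\Omega$ or on the location and multiplicities of the poles.

\begin{con}\label{target}
Under the assumptions of Proposition \ref{continuum}, every nonzero $G\in\V^{p\times m}$ has a nodal linearization with amplification at most $c\,n^5/\delta$ in the uniform norm on $\Omega$, where $c$ is an absolute constant.
\end{con}

The next example shows that using an orthogonal basis for the polynomial part does not give this property.

\begin{example}\rm
Let $\Omega=[-1,1]$, $q=\la-2$ and $G=T_n(\la)/(\la-2)$, where $T_n$ is the Chebyshev polynomial and $n\ge3$. Then $\nv{G}=1$, and the strictly proper part of $G$ is $T_n(2)/(\la-2)$. Take any $\mathbb M_1$- or $\mathbb M_2$-strong linearization of $G$ from \cite[Sections 3 and 4]{DMQ}, with any choice of basis and of the free parameters. Multiply its lower left block by $1+\eps$, where
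\[
\eps=2/T_n(2)<4\,(2+\sqrt3)^{-n}.
\]
This is a relative perturbation of size at most $\eps$, and it multiplies the strictly proper part by $1+\eps$. So the perturbed pencil represents $(T_n+2)/(\la-2)$, and any $\wt G\in\V$ that it represents is a multiple $s$ of this function. At points of $\Omega$ where $T_n=1$ and $T_n=-1$ we find
\[
\nv{\wt G-G}\ge\tfrac13\max(|3s-1|,|s+1|)\ge\tfrac13 .
\]
For $n=30$, a relative perturbation smaller than $10^{-16}$ moves all thirty eigenvalues off the interval. In contrast, the amplification in Corollary \ref{target} is polynomial in $n$.

One might instead use the coefficient norm of the basis $T_0,\dots,T_{n-1},1/(\la-2)$. For $g=T_{n-1}/(\la-2)$ we then have $\nv{(\la-2)g}=1$ and $\nv{g}\ge T_{n-1}(2)$, so $M\ge T_{n-1}(2)$. By Theorem \ref{lower}, no linearization method is backward stable in this norm if the pole is kept fixed.
\end{example}

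\section{Backward stable symmetric and Hermitian linearizations}\label{sec:sym}

Nodal linearizations do not preserve symmetries. For uniform norms we now obtain structured pencils by a different argument, in which the perturbation is allowed to move the poles.

Let $\star$ be the transpose or the conjugate transpose, and fix signs $\sigma,\omega\in\{1,-1\}$. Put $x^\sharp=\omega x$ in the first case and $x^\sharp=\omega\overline x$ in the second. We call a rational matrix \emph{structured} if $G(x)^\star=\sigma G(x^\sharp)$. This covers the symmetric, Hermitian, skew and alternating structures. In this section $\Omega$ is an infinite compact subset of the closed unit disc, invariant under $x\mapsto x^\sharp$ and containing no zero of $q$. We assume that $\deg q<n$ and that $\V$ has the uniform norm on $\Omega$.

We need two inequalities. If $F$ is a matrix with entries in $\V$ and $x\in\Omega$, then the divided difference $F[x,\la]=(F(\la)-F(x))/(\la-x)$ has its entries in $\W$. The definition of $M$ gives
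\begin{equation}\label{eq:divided}
\|F[x,y]\|\le2M\nv{F}\qquad(x,y\in\Omega).
\end{equation}

The second inequality concerns the geometric mean $X_0\#X_1$ of two positive definite matrices. This is the largest Hermitian matrix $H$ with $\left[\begin{smallmatrix}X_0&H\\H&X_1\end{smallmatrix}\right]\ge0$. It is symmetric in its arguments, it commutes with inversion and transposition, and $(aX_0)\#(bX_1)=\sqrt{ab}\,(X_0\#X_1)$ for $a,b>0$ \cite[Section 4.1]{Bhatia}. If $F^*Y_iF\le s_i^2X_i^{-1}$ for $i=0,1$, the extremal property gives $F^*(Y_0\#Y_1)F\le s_0s_1(X_0\#X_1)^{-1}$. That is, for every constant matrix $F$,
\begin{equation}\label{eq:mean}
\|(Y_0\#Y_1)^{1/2}F\,(X_0\#X_1)^{1/2}\|^2\le\|Y_0^{1/2}FX_0^{1/2}\|\,\|Y_1^{1/2}FX_1^{1/2}\| .
\end{equation}
We use \eqref{eq:mean} to balance a system matrix, in analogy with Moore's balanced realizations \cite{Moore}.

\begin{theo}\label{structured}
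Let $\cL$ be a structured strongly minimal linearization of a nonzero $G\in\V^{m\times m}$. There is a nonsingular matrix $T$ such that the structured pencil $T^\star\cL T$ has norm at most $1$ and has the following property. If $9nM\|\Delta\|\le1$, then $T^\star\cL T+\Delta=T^\star\wt\cL T$, where $\wt\cL$ is a linear system matrix whose state pencil is nonsingular on $\Omega$ and whose transfer function $\wt G$ satisfies
\[
\max_{x\in\Omega}\|\wt G(x)-G(x)\|\le12\,nM\,\|\Delta\|\,\nv{G}.
\]
If $\Delta$ is structured, so is $\wt G$.
\end{theo}

\begin{proof}
Write $\cL=\la\cL_1+\cL_0$ as in \eqref{eq:system}. By minimality, $A$ is nonsingular on $\Omega$. Put
\[
R=\begin{bmatrix}-A^{-1}B\\ I\end{bmatrix},\qquad S=\begin{bmatrix}-CA^{-1}&I\end{bmatrix},\qquad \Gamma=\begin{bmatrix}A^{-1}&0\\0&0\end{bmatrix}.
\]
To a pair $(X,Y)$ of positive definite matrices we attach the numbers
\begin{align*}
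a_1&=\|Y^{1/2}\cL X^{1/2}\|, & a_2&=\max_\Omega\|X^{-1/2}\Gamma Y^{-1/2}\|,\\
a_3&=\max_\Omega\|X^{-1/2}R\|, & a_4&=\max_\Omega\|SY^{-1/2}\| .
\end{align*}

\emph{Step 1: there is a pair with}
\begin{equation}\label{eq:good}
a_1\le1,\qquad a_2\le3nM,\qquad a_3a_4\le4nM\nv{G}.
\end{equation}
The product $\left[\begin{smallmatrix}A\\C\end{smallmatrix}\right]qA^{-1}B=q\left[\begin{smallmatrix}B\\D-G\end{smallmatrix}\right]$ is a polynomial matrix of degree at most $n$. By observability, $qA^{-1}B$ is a polynomial matrix of degree at most $n-1$. So the entries of $R$ belong to $\W$.

Choose $y_1,\dots,y_n\in\Omega$ that maximize the modulus of the interpolation determinant of $\W$. By Cramer's rule, $R(x)=\sum_jw_j(x)R(y_j)$ with $|w_j|\le1$ on $\Omega$. Let $X=\sum_jR(y_j)R(y_j)^*$. If $\xi^*X=0$, then $\xi^*R\equiv0$, so $\xi^*=v(\la)[A\ \ B]$ for a rational row $v$. By controllability, $v$ has no finite poles and vanishes at infinity. Hence $\xi=0$, and $X$ is positive definite. The matrix $X^{-1/2}[R(y_1)\ \cdots\ R(y_n)]$ has orthonormal rows, so $a_3\le\sqrt n$.

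Let $Y^{-1}=\cL_1X\cL_1^*+\cL_0X\cL_0^*+tI$ with $t>0$. Then $a_1\le1$, and every constant matrix $F$ satisfies
\begin{equation}\label{eq:rows}
\|FY^{-1/2}\|^2\le n\max_\Omega\|F\cL_1R\|^2+n\max_\Omega\|F\cL_0R\|^2+t\|F\|^2 .
\end{equation}
The pencil $\Gamma(x)\cL(\la)R(y)$ takes the values $R(y)-R(x)$ at $\la=x$ and $0$ at $\la=y$. The pencil $S(x)\cL(\la)R(y)$ takes the values $G(x)$ and $G(y)$ at these points. Therefore
\begin{align*}
\Gamma(x)\cL_1R(y)&=-R[x,y], & \Gamma(x)\cL_0R(y)&=yR[x,y],\\
S(x)\cL_1R(y)&=G[x,y], & S(x)\cL_0R(y)&=G(y)-yG[x,y].
\end{align*}
Take $F=X^{-1/2}\Gamma(x)$ and $F=S(x)$ in \eqref{eq:rows}, and apply \eqref{eq:divided} to $X^{-1/2}R$ and to $G$. We get $a_2^2\le8n^2M^2+O(t)$ and $a_4^2\le13nM^2\nv{G}^2+O(t)$. So \eqref{eq:good} holds for small $t$.

\emph{Step 2: the pair can be taken to be $(Z,Z^\star)$.} The structure gives $\cL_i^\star=\pm\cL_i$, $\Gamma(x)^\star=\sigma\Gamma(x^\sharp)$ and $S(x)=R(x^\sharp)^\star$. Hence the pair $(Y^\star,X^\star)$ has the same $a_1$ and $a_2$ as $(X,Y)$, with $a_3$ and $a_4$ interchanged. Let $Z=X\#Y^\star$, so that $Z^\star=Y\#X^\star$. Applying \eqref{eq:mean} to each of the four numbers, we see that $(Z,Z^\star)$ satisfies \eqref{eq:good}. We take $T=Z^{1/2}$.

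\emph{Step 3: the perturbation.} Let $E=T^{-\star}\Delta T^{-1}$ and $\wt\cL=\cL+E$. All matrices below are evaluated at a point $x\in\Omega$, where $\|\Delta(x)\|\le\sqrt2\|\Delta\|$. By \eqref{eq:good},
\[
\|T^{-1}\Gamma T^{-\star}\Delta(x)\|\le3\sqrt2\,nM\|\Delta\|\le\tfrac12 .
\]
So $I+\Gamma E$ is nonsingular, and therefore so is the state pencil of $\wt\cL$. The matrix $\wt R=(I+\Gamma E)^{-1}R=R-\Gamma E\wt R$ has last block $I$. It satisfies $\Gamma\wt\cL\wt R=0$, because $\Gamma\cL R=0$ and $\Gamma\cL\Gamma=\Gamma$. Thus $\wt\cL\wt R=\left[\begin{smallmatrix}0\\ \wt G\end{smallmatrix}\right]$. Multiplying by $S$ and using $S\cL=[0\ \ G]$, we obtain
\[
\wt G-G=SE\wt R=(ST^{-\star})\,\Delta(x)\,\big(I+T^{-1}\Gamma T^{-\star}\Delta(x)\big)^{-1}(T^{-1}R).
\]
Its norm is at most $2\sqrt2\,a_3a_4\|\Delta\|\le12nM\|\Delta\|\nv{G}$. If $\Delta$ is structured, so are $\wt\cL$ and its Schur complement $\wt G$.
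\end{proof}

Since the perturbed state pencil is nonsingular on $\Omega$, the eigenvalues of $T^\star\cL T+\Delta$ in $\Omega$ are exactly those of $\wt G$, with the same partial multiplicities.

\begin{rem}\rm
A structured strongly minimal linearization exists for every Hermitian, skew-Hermitian, para-Hermitian or para-skew-Hermitian rational matrix \cite{DQV22}. One also exists for every complex symmetric $G$. Indeed, if $x_0$ is not a pole, then $\mu G(x_0+1/\mu)$ is the sum of a symmetric pencil and a symmetric strictly proper matrix. We take a symmetric minimal state-space realization of the latter \cite[Section 6]{DMQ}, form the system matrix, and undo the substitution. In all these cases Theorem \ref{structured} applies with no condition on the parity of the degree, on the leading coefficient or on regularity. Under the assumptions of Proposition \ref{continuum}, the structured backward error is amplified by a factor $O(n^3/\delta)$.
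\end{rem}

\section{Conclusions and future work}\label{sec:con}

For rational matrices with a prescribed denominator, in any basis and any norm on the entries, the best backward stability that linearization can provide is given by the scalar Markov constant, up to a factor $O(n^3)$. Nodal linearizations achieve this bound for the complete eigenstructure, and they keep it when they are compressed to the size of a strongly minimal linearization. In the uniform norm on a connected target set, this yields polynomial bounds for all rational matrices whose poles stay away from the set. Polynomial bounds also hold there for pencils that preserve symmetric or Hermitian structure.

Several questions remain. We have not optimized the constants, and we do not know the smallest exponent of $n$ that is possible in Theorem \ref{main}. Our nodes are complex even for real data, and a real version would be useful. Theorem \ref{structured} is restricted to uniform norms and lets the poles move, and we have not analyzed the numerical computation of its congruence $T$. It would be interesting to obtain a structured counterpart of Theorem \ref{main} with a fixed denominator and an arbitrary norm. Finally, Theorem \ref{lower} concerns normwise perturbations of one pencil. It does not apply to methods that combine several pencils or whose rounding errors have additional structure, and these are the natural candidates when $M$ is large.

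\end{document}
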